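\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tX}{\tilde{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tube-based Predictive Control of Discrete-time Fractional-order Systems:
Exact Stabilising Conditions and Optimal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tube-based model predictive controller of Sopasakis and Sarimveis
for constrained discrete-time fractional-order systems. We prove that it is
asymptotically stabilising as soon as its tightened constraints contain the
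origin in their interior: no additional contraction condition, symmetry of the
constraints or restriction on input derivatives is needed. The state decays at
an algebraic rate which no controller can improve uniformly over the initial
histories. Such a design exists if and only if a rank condition holds on the
closed unit disc, and otherwise no controller stabilises the system. Under this
condition, a prediction model of dimension $O(\log^2(1/\eta))$ and a horizon
$O(\log(1/\eta))$ give a region of attraction which contains the viability kernel
scaled by $1-\eta$. We show that this dimension is of optimal order in the worst
case, even among nonlinear controllers with continuous recursive memory.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Fractional-order models describe processes whose memory fades as a power of
time, such as viscoelastic deformation and anomalous diffusion~\cite{Pod99}.
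Their next state depends on the whole past. A model predictive controller (MPC)
has to predict with a finite-dimensional model, and yet its guarantees must hold
for the infinite-dimensional plant.

Sopasakis, Ntouskas and Sarimveis~\cite{SNS15} truncated the memory after $\nu$
samples and treated the remainder as a bounded disturbance in a tube-based
scheme. This enforces the constraints and brings the state to a neighbourhood of
the origin. Sopasakis and Sarimveis~\cite[Thm.~4]{SS17} then obtained asymptotic
stability. Their theorem requires a balanced state constraint set, no
derivatives on the input, a ball lying between the tube and the feasible region,
and a contraction condition involving the unit ball of the augmented state
space. It gives no rate of convergence. It also leaves open which plants admit
such a design, and how much of the achievable region of attraction is lost.

Alessandretti \textit{et al.}~\cite{APPA20} adapted this reasoning to
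unconstrained systems with disturbances. Their conditions, stabilisability of the
truncated model and a small-gain inequality, are again only sufficient.
Recent work on sampled-data fractional systems~\cite{Sop26} treats inter-sample
constraints in finite-horizon optimal control. For integer-order systems,
the approximation of the maximal controlled invariant set is a classical
subject~\cite{GC87}, and Liu and Ozay~\cite{LO22} give conditions for
exponential convergence in the horizon. Such results concern a fixed
finite-dimensional model, whereas here the estimates must be uniform as the
dimension of the model grows.

\subsection{Contribution}

We keep the controller of~\cite{SS17} and allow a wider class of prediction
models, of which truncation is one. Let $\alpha$ be the smallest non-integer
order of the plant. We prove the following.
\begin{enumerate}
\item All four hypotheses of~\cite[Thm.~4]{SS17} listed above can be dropped.
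The standing assumptions of that paper already imply asymptotic stability
(Theorem~\ref{thm:stability}). The rate is $k^{-\alpha}$ for bounded initial
histories and $k^{-1-\alpha}$ for finitely supported ones. The first rate is
optimal among all controllers (Proposition~\ref{prop:rate}).
\item The scheme can be designed if and only if the plant can be stabilised by
any means at all. This is equivalent to a rank condition, and the
linear-quadratic gain of any sufficiently accurate model then works
(Theorem~\ref{thm:rank}).
\item The region of attraction approaches the viability kernel, which bounds the
region of attraction of every admissible controller. The loss is linear in the
model error and exponentially small in the horizon (Theorem~\ref{thm:region}).
\item The loss is $O(\nu^{-\alpha})$ with a window of $\nu$ samples, and
$\exp(-c\sqrt{\bar n})$ with a suitable model of dimension $\bar n$
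(Theorem~\ref{thm:upper}). Both orders are optimal in the worst case, for
$0<\alpha<1$ (Theorem~\ref{thm:lower}).
\end{enumerate}

Several tools are borrowed. The link between rank conditions and B\'ezout
identities comes from the factorisation approach~\cite{Vid85}. Algebras of
matrices with off-diagonal decay were used for linear-quadratic control
in~\cite{MJ08}. Compression of power-law kernels by exponentials is standard in
numerical analysis~\cite{BM10,JZZZ17}, and Song~\cite{Song26} recently proved a
root-exponential lower bound for the \emph{prediction} of fractional memory. Our
lower bound concerns constraint satisfaction by nonlinear controllers. It
combines the antipodal argument of~\cite{DHM89} with Newman's geometric
nodes~\cite{New64}.

\subsection{Mathematical preliminaries}

Norms are Euclidean, a prime denotes transposition, and a matrix is \emph{Schur}
if its eigenvalues have modulus less than one. The symbols $\oplus$ and $\ominus$
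denote the Minkowski sum and the Pontryagin difference. The infinite sum
$\bigoplus_j A_j$ is the set of all series $\sum_j a_j$ with $a_j\in A_j$; every
such series below converges absolutely. The letter $c$ denotes a positive
constant which may change from line to line.

For $s>1$ we have the elementary inequality
\begin{equation}\label{eq:conv}
\sum_{l=0}^k(1+l)^{-s}(1+k-l)^{-s}\le c\,(1+k)^{-s}.
\end{equation}
Let $\J_s$ be the space of block matrices $L=(L_{kl})_{k,l\ge1}$, with blocks of a
fixed size, for which $\|L\|_s=\sup_{k,l}(1+|k-l|)^s\|L_{kl}\|$ is finite. It is
complete, it satisfies $\|L_1L_2\|_s\le c\|L_1\|_s\|L_2\|_s$, and its members are
bounded on $\ell^1$ and $\ell^2$. We use two published results.
\begin{itemize}
\item \emph{Jaffard's theorem}~\cite{Jaf90}. If $L\in\J_s$ has square blocks and
is invertible on $\ell^2$, then $L^{-1}\in\J_s$. (The block form follows from the
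scalar form on $\mathbb Z$ by listing the scalar entries and extending by the
identity.)
\item \emph{The B\'ezout identity in the Wiener algebra}~\cite[Ch.~11]{Rud91}. If
$f_1,\dots,f_r$ are power series with absolutely summable coefficients and no
common zero in $|w|\le1$, then $\sum_i a_if_i=1$ for some power series $a_i$ of the
same kind.
\end{itemize}

\section{Fractional-order Systems}

\subsection{Discrete-time fractional-order systems}

For $\gamma\ge0$ write $(1-w)^\gamma=\sum_{j\ge0}c_j^\gamma w^j$. The
Gr\"unwald-Letnikov difference is $\Delta^\gamma x_k=\sum_{j\ge0}c_j^\gamma x_{k-j}$.
If $\gamma$ is an integer, then $c_j^\gamma=0$ for $j>\gamma$. Otherwise, the beta
integral gives, for $j>\gamma$,
\begin{equation}\label{eq:beta}
c_j^\gamma=-\frac{\sin\pi\gamma}{\pi}\int_0^1\tau^{j-\gamma-1}(1-\tau)^\gamma\,d\tau
\sim\frac{j^{-1-\gamma}}{\Gamma(-\gamma)}\qquad(j\to\infty).
\end{equation}
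In particular, the bound $|c_j^\gamma|\le\gamma^j/j!$ stated in the preprint
versions of~\cite{SS17,APPA20} fails for large $j$, and we do not use it.

The plant, with state $x_k\in\R^n$ and input $u_k\in\R^m$, is that of~\cite{SS17}:
\begin{equation}\label{eq:plant0}
\sum_i\bar A_i\Delta^{\alpha_i}x_{k+1}=\sum_i\bar B_i\Delta^{\beta_i}u_k,\qquad k\ge0.
\end{equation}
The sums are finite, the orders are nonnegative and $\sum_i\bar A_i$ is
nonsingular. Delayed terms are included, since $x_k=(\Delta^0-\Delta^1)x_{k+1}$.
Put $\xi_k=(x_k,u_{k-1})$. After multiplying by $(\sum_i\bar A_i)^{-1}$ and
collecting equal orders, \eqref{eq:plant0} becomes
\begin{equation}\label{eq:plant}
\sum_{j\ge0}H_j\xi_{k-j}=0\quad(k\ge1),\qquad
H(w)=\sum_{j\ge0}H_jw^j=\sum_iM_i(1-w)^{\gamma_i},
\end{equation}
with distinct $\gamma_i\ge0$, nonzero $M_i\in\R^{n\times(n+m)}$ and
$H_0=[\,I\ \ {-B_0}\,]$. We assume that some $\gamma_i$ is not an integer. Let
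$\alpha$ be the smallest such order and $M_*$ its matrix. By~\eqref{eq:beta},
\begin{equation}\label{eq:tail}
\|H_j\|\le c\,\omega_j,\qquad j^{1+\alpha}H_j\to M_*/\Gamma(-\alpha),
\qquad\text{where }\omega_j=(1+j)^{-1-\alpha}.
\end{equation}

The initial condition is a bounded \emph{history} $\phi=(\phi_{-j})_{j\ge0}$, that
is, $\xi_k=\phi_k$ for $k\le0$. The constraints are $\xi_k\in Y=X\times U$, where
$X$ and $U$ are compact convex sets with the origin in their interiors. They need
not be balanced. A history is \emph{admissible} if it takes values in $Y$.

The \emph{viability kernel} $\V$ is the set of admissible histories for which
some input sequence keeps $\xi_k\in Y$ for all $k\ge1$. From an admissible history
outside $\V$, every controller violates the constraints.

\subsection{Finite-dimension approximation}

A \emph{model} of dimension $\bar n$ consists of matrices $(\Phi,J,\Pi,C)$, with
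$\Phi\in\R^{\bar n\times\bar n}$ Schur, $\Pi J=I_{n+m}$, $\Pi\Phi=0$ and
$C\in\R^{n\times\bar n}$. Its state is the filtered past
\begin{equation}\label{eq:filter}
\tx_k=\sum_{j\ge0}\Phi^jJ\xi_{k-j}=\Phi\tx_{k-1}+J\xi_k,
\end{equation}
so that $\Pi\tx_k=\xi_k$. We write $\Pi_x$ and $\Pi_u$ for the two block rows of
$\Pi$. The kernel of the model is $\hat H_0=H_0$ and $\hat H_j=C\Phi^{j-1}J$ for
$j\ge1$. We measure the error $\tilde H_j=\hat H_j-H_j$ by
\[
\varepsilon=\sum_{j\ge1}\|\tilde H_j\|,\qquad
\delta=\sup_{j\ge1}(1+j)^{1+\alpha/2}\|\tilde H_j\|.
\]
Note that $\varepsilon\le c\delta$, with $c$ depending only on $\alpha$.

The model of~\cite{SS17} is the \emph{truncation} of length $\nu$. In it,
\eqref{eq:filter} is the shift register $\tx_k=(\xi_k,\dots,\xi_{k-\nu+1})$ and
$C=[H_1\ \cdots\ H_\nu]$. It has $\varepsilon=O(\nu^{-\alpha})$ and
$\delta=O(\nu^{-\alpha/2})$.

Define $A$, $B$ and $G$ by
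\begin{equation}\label{eq:ABG}
A\tx+Bu+Gd=\Phi\tx+J\,(B_0u-C\tx+d,\ u).
\end{equation}
Then every solution of~\eqref{eq:plant} satisfies
\begin{equation}\label{eq:uncertain}
\tx_{k+1}=A\tx_k+Bu_k+Gd_k,\qquad d_k=\sum_{j\ge1}\tilde H_j\xi_{k+1-j}.
\end{equation}
Let $D$ be a compact convex set containing $D_{\min}=\bigoplus_{j\ge1}\tilde H_jY$.
It contains $d_k$ as long as the constraints have been satisfied. Let $\tX$ be a
compact convex neighbourhood of the origin with
\begin{equation}\label{eq:Xtilde}
\bigoplus_{j\ge0}\Phi^jJY\subseteq\tX\subseteq\Pi^{-1}Y.
\end{equation}
For truncation this is $\tX=Y^\nu$, as in~\cite{SS17}. In general one may
intersect $\Pi^{-1}Y$ with a large box.

\section{Model Predictive Control}

\subsection{Tube-based Model Predictive Control}

We recall the scheme of~\cite{SS17}; see also~\cite[Ch.~3]{RM09}. Choose $K$ so that
$A_K=A+BK$ is Schur, and a set
$S\supseteq S_\infty=\bigoplus_{i\ge0}A_K^iGD$. Given weights $P,Q\succeq0$ and
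$R\succ0$, a closed convex terminal set $\tX_f$ and a horizon $N\ge1$, consider
\begin{equation}\label{eq:mpc}
\begin{aligned}
V_N^\star(\tz)=\min_{v_0,\dots,v_{N-1}}\ &z_N'Pz_N+\sum_{i=0}^{N-1}\bigl(z_i'Qz_i+v_i'Rv_i\bigr)\\
\text{subject to }\ &z_0=\tz,\quad z_{i+1}=Az_i+Bv_i,\quad z_N\in\tX_f,\\
&z_i\in\tX\ominus S,\quad v_i\in U\ominus KS\qquad(0\le i<N).
\end{aligned}
\end{equation}
Let $Z_N$ be the set of $\tz$ for which this problem is feasible, and
$\kappa_N(\tz)$ the first optimal move. The controller is
\begin{equation}\label{eq:law}
u_k=\kappa_N(\tz_k)+Ke_k,\qquad e_k=\tx_k-\tz_k,\qquad
\tz_{k+1}=A\tz_k+B\kappa_N(\tz_k).
\end{equation}
The error then obeys $e_{k+1}=A_Ke_k+Gd_k$.

\begin{assumption}\label{ass:main}
(i) $A_K$ is Schur, and the origin is interior to $\tX\ominus S$ and to
$U\ominus KS$.
(ii) The set $Z_N$ contains the origin and is invariant for the nominal recursion
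in~\eqref{eq:law}, and $\|\tz_k\|\le c\rho^k\|\tz_0\|$ on $Z_N$ for some $\rho<1$.
\end{assumption}

Part (i) is a standing assumption of~\cite{SS17}. Part (ii) is the nominal
stability on which the analysis there rests, and it involves only the
finite-dimensional model. We describe the size of the tube by
\begin{equation}\label{eq:theta}
E_i=\Pi A_K^iG,\qquad W=\Pi S_\infty=\bigoplus_{i\ge0}E_iD,\qquad
\theta=\min\{t\ge0:W\subseteq tY\}.
\end{equation}

\begin{lemma}\label{lem:tube}
If $A_K$ is Schur, then $S_\infty\subseteq\theta\tX$ and
$KS_\infty\subseteq\theta U$. Assumption~\ref{ass:main}(i) implies $\theta<1$.
Conversely, if $\theta<1$, it holds with $S=S_\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ABG}, $G=JE_0$ and $A_K^iG=\Phi A_K^{i-1}G+JE_i$. Hence
$A_K^iG=\sum_{j\le i}\Phi^jJE_{i-j}$, and
$S_\infty\subseteq\bigoplus_j\Phi^jJW\subseteq\theta\tX$. Also
$KA_K^iG=\Pi_uE_{i+1}$, which gives $KS_\infty\subseteq\theta U$. So for $\theta<1$
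and $S=S_\infty$ the tightened sets contain $(1-\theta)\tX$ and $(1-\theta)U$.

If (i) holds, then $S_\infty\oplus\mathcal B\subseteq\tX$ for some ball $\mathcal B$
about the origin, so $W\oplus\Pi\mathcal B\subseteq Y$. As $\Pi$ is onto, the compact
set $W$ lies in the interior of $Y$. Thus $\theta<1$.
\end{proof}

One choice of ingredients will always suffice. Fix $Q_0\succ0$ and $R\succ0$,
independently of the model. In the \emph{LQ design}:
\begin{itemize}
\item $Q=\Pi_x'Q_0\Pi_x$, $P$ is the stabilising solution of the Riccati equation
for $(A,B,Q,R)$, and $K$ is the corresponding gain;
\item $D=D_{\min}$ and $S=S_\infty$;
\item $\tX_f$ is the set of $\tz$ with $A_K^i\tz\in\tX\ominus S$ and
$KA_K^i\tz\in U\ominus KS$ for all $i\ge0$.
\end{itemize}

\subsection{Stabilising conditions}

The inequality $\theta<1$, which is needed merely to set up the controller, is
itself a small-gain condition when signals are measured by the gauge of $Y$. This
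is why no further hypothesis is required. The proofs of the remaining results are
in the appendices.

\begin{theorem}[Asymptotic stability]\label{thm:stability}
Let Assumption~\ref{ass:main} hold. There is a constant $c$ such that, for every
bounded history $\phi$ and every $\tz_0\in Z_N$, the closed
loop~\eqref{eq:plant}, \eqref{eq:law} satisfies
\begin{equation}\label{eq:estimate}
\|\tx_k\|+\|\tz_k\|\le
\frac{c\,\|\tz_0\|}{(1+k)^{1+\alpha}}
+c\sum_{j\ge0}\frac{\|\phi_{-j}\|}{(1+k+j)^{1+\alpha}},\qquad k\ge0.
\end{equation}
If $\phi$ is admissible and $e_0\in S_\infty$, for instance if $\tz_0=\tx_0$, then
$\xi_k\in Y$ for all $k$.
\end{theorem}

Thus the origin is stable with respect to the supremum norm of the history, and
$\xi_k=O(k^{-\alpha})$ uniformly over bounded sets of histories. For truncation
with a history that vanishes outside the window, the bound is
$c(1+k)^{-1-\alpha}(\|\tx_0\|+\|\tz_0\|)$. Section~\ref{sec:examples} shows that
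convergence can fail when $\theta=1$. The rates are sharp in the following sense.

\begin{proposition}[Optimal decay]\label{prop:rate}
From a constant history $\bar\phi$ with $M_*\bar\phi\ne0$, no input sequence gives
$\xi_k=o(k^{-\alpha})$. From a finitely supported history, a solution can satisfy
$\xi_k=o(k^{-1-\alpha})$ only if $M_*\sum_{k\in\mathbb Z}\xi_k=0$.
\end{proposition}

We now determine the plants for which Assumption~\ref{ass:main} can be met.

\begin{theorem}[Necessary and sufficient condition]\label{thm:rank}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\operatorname{rank}H(w)=n$ for all complex $w$ with $|w|\le1$.
\item[(b)] There are $\delta_0,c>0$ such that, for every model with
$\delta\le\delta_0$, the LQ design exists, has $\theta\le c\varepsilon$, and
satisfies Assumption~\ref{ass:main} for every $N\ge1$.
\item[(c)] Assumption~\ref{ass:main} holds for some model and some design.
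\item[(d)] For every admissible history there is an input sequence, not required
to respect the constraints, for which $\xi_k\to0$.
\end{enumerate}
If (a) fails, then there are arbitrarily small histories from which no input
gives $\xi_k\to0$.
\end{theorem}

In particular, (b) applies to all sufficiently long truncations. Stabilisability
of the pair $(A,B)$, which is assumed in~\cite{SS17,APPA20}, is here a conclusion.

\subsection{Region of attraction}

\begin{theorem}[Nearly maximal region]\label{thm:region}
Let the rank condition (a) hold. There are $\delta_0,c>0$ and $q>1$, depending only
on $H$, $Y$, $Q_0$ and $R$, with the following property. For every model with
$\delta\le\delta_0$, every $N\ge1$ and every $\lambda$ with
\[
0\le\lambda\le1-c\,(\varepsilon+q^{-N}),
\]
the LQ design has $\tx_0\in Z_N$ for all $\phi\in\lambda\V$. Consequently, with
$\tz_0=\tx_0$, the controller remains feasible, satisfies the constraints and
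drives $\xi_k$ to zero from every history in $\lambda\V$.
\end{theorem}

\begin{remark}
The set $S_\infty$ need not be computed exactly. With the gain and weights of the
LQ design, the proof applies to any $S\supseteq S_\infty$ with
$S\subseteq c_0\varepsilon\tX$ and $KS\subseteq c_0\varepsilon U$, where $c_0$ is
independent of the model.
\end{remark}

\subsection{Computational complexity}

Call the \emph{loss} of a controller the infimum of those $\eta\in[0,1]$ for which
it satisfies the constraints from every history in $(1-\eta)\V$. We ask how much
memory a given loss requires.

\begin{theorem}[Sufficient memory]\label{thm:upper}
Let $g=\lceil\max_i\gamma_i\rceil$. For every integer $r\ge1$ there is a model of
dimension $\bar n=(n+m)(g+r^2)$ with $\delta\le c\,2^{-r\min\{1,\alpha/2\}}$, where
$c$ depends only on $H$.

Hence, under the rank condition (a), as $\eta\to0$ the LQ design stabilises all of
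$(1-\eta)\V$ within the constraints, using a horizon $N=O(\log(1/\eta))$ and either
\begin{enumerate}
\item[(i)] a truncation of length $\nu=O(\eta^{-1/\alpha})$, or
\item[(ii)] a model of dimension $\bar n=O(\log^2(1/\eta))$.
\end{enumerate}
\end{theorem}

For the converse we allow very general controllers. A controller has
\emph{window} $\nu$ if its first move $u_0$ is a function of
$\phi_0,\dots,\phi_{-\nu+1}$. It has \emph{memory dimension} $\bar n$ if $u_0$ is a
function of $\Sigma(\phi)\in\R^{\bar n}$, where the map $\Sigma$, defined on
admissible histories, is
\begin{itemize}
\item continuous in the supremum norm, and
\item recursive: when a history is extended by one sample, the new value of
$\Sigma$ is a function of that sample and of the old value.
\end{itemize}
The function giving $u_0$ and all later moves are arbitrary. The
controller~\eqref{eq:law} with $\tz_0=\tx_0$ has memory dimension $\bar n$, with
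$\Sigma(\phi)=\tx_0$. With truncation it has window $\nu$.

\begin{theorem}[Necessary memory]\label{thm:lower}
Let $0<\alpha<1$, and consider the plant
\begin{equation}\label{eq:hard}
\Delta^\alpha x^{(1)}_{k+1}=u_k,\qquad x^{(2)}_{k+1}=x^{(1)}_k,\qquad
|x^{(1)}_k|+|x^{(2)}_k|\le1,\qquad|u_k|\le1.
\end{equation}
It satisfies the rank condition (a). There are $c_1,c_2>0$, depending only on
$\alpha$, such that
\begin{enumerate}
\item[(i)] every controller with window $\nu\ge1$ has loss at least $c_1\nu^{-\alpha}$;
\item[(ii)] every controller with memory dimension $\bar n\ge1$ has loss at least
$\exp(-c_2\sqrt{\bar n})$.
\end{enumerate}
\end{theorem}

So both memory requirements in Theorem~\ref{thm:upper} are of optimal order, and
$\lambda=1$ cannot be reached in Theorem~\ref{thm:region} in general.

\section{Examples}\label{sec:examples}

\emph{A single order.} For $h^{-\alpha}\Delta^\alpha x_{k+1}=A_0x_{k+1}+B_1u_k$, the
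matrix $H(w)$ equals $[\,h^{-\alpha}(1-w)^\alpha I-A_0\ \ {-B_1}\,]$ up to a
nonsingular factor. The rank condition says that no uncontrollable eigenvalue of
$(A_0,B_1)$ lies in $\{h^{-\alpha}(1-w)^\alpha:|w|\le1\}$. It holds for every
controllable pair, and in particular for the numerical example of~\cite{SS17}.

\emph{The contraction condition of~\cite{SS17} can fail for all large $\nu$.} Take
the scalar plant $\Delta^\alpha x_{k+1}=u_k$ with $0<\alpha<1$ and $X=U=[-1,1]$. Put
$b_j=-c_j^\alpha>0$ for $j\ge1$. Then $\sum_{j\ge1}b_j=1$, and
$\Psi_\nu=\sum_{j>\nu}b_j\sim\nu^{-\alpha}/\Gamma(1-\alpha)$.

The condition in~\cite[Thm.~4]{SS17}, in the Euclidean norm used in its proof,
requires $\bigoplus_iA_K^iG(-\Psi_\nu,\Psi_\nu)$ to lie in a ball of radius less
than one. Whatever $K$ is, each disturbance can be given the sign of the
undisturbed next value of $x$. After $\nu$ such steps, all $\nu$ stored values of
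$x$ have modulus at least $\Psi_\nu$, up to an arbitrarily small error. The
radius is therefore at least $\sqrt\nu\,\Psi_\nu$, which tends to infinity when
$\alpha<1/2$. In contrast, Theorems~\ref{thm:stability} and~\ref{thm:rank} apply for
all large $\nu$.

\emph{The threshold $\theta<1$ is sharp.} For the same plant take any truncation
and $K=0$. Then $A$ is Schur, because $\sum_{j\le\nu}b_j<1$. The impulse response
from $d$ to $x$ is nonnegative with sum $1/\Psi_\nu$, and
$D_{\min}=[-\Psi_\nu,\Psi_\nu]$. Hence $\theta=1$. The zero nominal trajectory still
satisfies the tightened constraints, and it gives $u_k=0$. From the history
$x\equiv1$, $u\equiv0$, for which $e_0\in S_\infty$, the state stays at $1$ forever.

\section{Conclusions and future work directions}

Tube-based MPC stabilises every plant of the form~\eqref{eq:plant0} that can be
stabilised at all. It does so at the best uniform rate, on a region arbitrarily
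close to the largest possible one, and with memory of optimal order in the worst
case.

Two questions remain. The constants in the exponents of
Theorems~\ref{thm:upper} and~\ref{thm:lower} do not match. Also, our lower bounds
allow any admissible history as initial condition. If the history is known to be
a trajectory of the plant, it carries more information, and less memory may
suffice.

\appendix

\section{Proofs of Theorem~\ref{thm:stability} and Proposition~\ref{prop:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
In this proof constants may depend on the model and the design.

\emph{Part 1: Constraints.} Suppose that $\xi_j\in Y$ for all $j\le k$ and that
$e_k\in S_\infty$. Then $d_k\in D$, so $e_{k+1}\in A_KS_\infty\oplus GD=S_\infty$.
Since $\tz_{k+1}\in Z_N\subseteq\tX\ominus S$, we get $\tx_{k+1}\in\tX$. Hence
$\xi_{k+1}\in Y$ by~\eqref{eq:Xtilde}, and the claim follows by induction.

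\emph{Part 2: A convolution equation.} Put
$\chi_k=\omega_k\|\tz_0\|+\sum_{j\ge0}\omega_{k+j}\|\phi_{-j}\|$. By~\eqref{eq:conv},
\begin{equation}\label{eq:chi}
\sum_{l=0}^k\omega_l\chi_{k-l}\le c\chi_k.
\end{equation}
For $k\ge1$ we have
$\xi_k=\Pi\tz_k+\Pi A_K^ke_0+\sum_{i=0}^{k-1}E_id_{k-1-i}$.
Insert~\eqref{eq:uncertain} and separate the samples with positive index from the
history. This gives
\begin{equation}\label{eq:volterra}
\xi_k=\sum_{l=1}^{k-1}F_l\xi_{k-l}+y_k,
\end{equation}
where
\[
F_l=\sum_{j=1}^lE_{l-j}\tilde H_j,\qquad
y_k=\Pi\tz_k+\Pi A_K^ke_0+\sum_{i=0}^{k-1}E_i\sum_{j\ge0}\tilde H_{k-i+j}\phi_{-j}.
\]
The sequences $E_j$ and $\hat H_j$ decay exponentially. Hence $\|E_j\|$,
$\|\tilde H_j\|$ and, by~\eqref{eq:conv}, $\|F_j\|$ are at most $c\omega_j$. For a
suitable $\rho<1$,
\[
\|\tz_k\|+\|A_K^ke_0\|+\|\Phi^k\tx_0\|
\le c\rho^k\Bigl(\|\tz_0\|+\sum_{j\ge0}\rho^j\|\phi_{-j}\|\Bigr)\le c\chi_k.
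\]
With~\eqref{eq:chi}, this yields $\|y_k\|\le c\chi_k$.

\emph{Part 3: Contraction.} Let $F\in\J_{1+\alpha}$ be the lower triangular Toeplitz
operator in~\eqref{eq:volterra}. We have
\[
\bigoplus_{l\ge1}F_lY\subseteq\bigoplus_{i\ge0}E_i\bigoplus_{j\ge1}\tilde H_jY
\subseteq W\subseteq\theta Y,
\]
and $\theta<1$ by Lemma~\ref{lem:tube}. So $F^r$ maps $Y$-valued sequences to
$\theta^rY$-valued ones. Since $Y$ is a bounded neighbourhood of the origin, the
norm of $F^r$ on $\ell^\infty$ is at most $c\theta^r$, with $c$ independent of $r$.

For Toeplitz operators of fixed block size, the norm on $\ell^\infty$ is equivalent
to the sum of the norms of the coefficients, and this sum bounds the norm on
$\ell^2$. Thus $\sum_rF^r$ converges on $\ell^2$ to a lower triangular inverse of
$I-F$. By Jaffard's theorem this inverse belongs to $\J_{1+\alpha}$. Solving the
triangular system~\eqref{eq:volterra} gives
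\[
\|\xi_k\|\le c\sum_{l=0}^{k-1}\omega_l\|y_{k-l}\|\le c\chi_k.
\]
Finally, $\tx_k=\Phi^k\tx_0+\sum_{j<k}\Phi^jJ\xi_{k-j}$, so another use
of~\eqref{eq:chi} gives~\eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
For a constant history, \eqref{eq:plant} and~\eqref{eq:tail} give
\[
k^\alpha\sum_{j=0}^{k-1}H_j\xi_{k-j}=-k^\alpha\sum_{j\ge k}H_j\bar\phi
\longrightarrow-\frac{M_*\bar\phi}{\alpha\Gamma(-\alpha)}\ne0.
\]
Splitting at $j=k/2$ shows that the left-hand side has norm at most
\[
ck^\alpha\max_{k/2\le i\le k}\|\xi_i\|+\frac ck\sum_{i=1}^k\|\xi_i\|.
\]
This would tend to zero if $\xi_k=o(k^{-\alpha})$, a contradiction.

Now let the history be finitely supported and $\xi_k=o(k^{-1-\alpha})$. Multiply the
equation $\sum_{i\le k}H_{k-i}\xi_i=0$ by $k^{1+\alpha}$. The terms with $i>k/2$
contribute $o(1)$. By dominated convergence, the sum of the others tends to
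$M_*\sum_i\xi_i/\Gamma(-\alpha)$. This limit must therefore vanish.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}

We first bound the linear-quadratic regulator uniformly in the model.

\begin{lemma}\label{lem:uniform}
Let (a) hold. There are $\delta_0,c>0$, depending only on $H$, $Q_0$ and $R$, such
that for every model with $\delta\le\delta_0$ the Riccati equation of the LQ design
has a stabilising solution, and
\[
\sum_{i\ge0}\|E_i\|\le c,\qquad
\Bigl\|\Pi A_K^k\sum_{j\ge0}\Phi^jJ\phi_{-j}\Bigr\|
\le c\,k^{-\alpha/2}\sup_j\|\phi_{-j}\|
\]
for all $k\ge1$ and all bounded $\phi$.
\end{lemma}

\begin{proof}
Let $T$ and $\hat T$ be the lower triangular Toeplitz operators with coefficients
$H_j$ and $\hat H_j$, acting on sequences indexed by $k\ge1$. Let $\Lambda$ act on
each sample as $\operatorname{diag}(Q_0,R)$, and put $s=1+\alpha/2$.

By (a), the $n\times n$ minors of $H(w)$ have no common zero in $|w|\le1$. Take a
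B\'ezout identity for these minors, and combine the adjugates of the corresponding
submatrices with the same coefficients. This gives a matrix power series
$H^\sharp$ with absolutely summable coefficients and $HH^\sharp=I$. Taking real
parts, we may assume its coefficients are real. Hence $T$ maps $\ell^2$ onto
$\ell^2$, and $T\Lambda^{-1}T'$ is invertible on $\ell^2$. By Jaffard's theorem its
inverse lies in $\J_s$.

Since $\|\hat T-T\|_s=\delta$, a Neumann series in $\J_s$ shows that, for
$\delta\le\delta_0$, the operator
\[
L=\Lambda^{-1}\hat T'(\hat T\Lambda^{-1}\hat T')^{-1}
\]
exists and satisfies $\|L\|_s\le c$ uniformly. For $f\in\ell^2$, the sequence $Lf$
is the unique minimiser of $\langle\zeta,\Lambda\zeta\rangle$ subject to
$\hat T\zeta=f$.

Consider a nominal trajectory $z_{k+1}=Az_k+Bv_k$, and put
$\zeta_k=\Pi z_k=(\Pi_xz_k,v_{k-1})$ for $k\ge1$. By~\eqref{eq:ABG},
\begin{equation}\label{eq:nomfilter}
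z_k=\Phi z_{k-1}+J\zeta_k,\qquad H_0\zeta_k=-Cz_{k-1}.
\end{equation}
So the nominal trajectories from $z_0$ correspond exactly to the solutions of
$\hat T\zeta=f$, where $f_k=-C\Phi^{k-1}z_0$. Their infinite-horizon cost is
$z_0'Qz_0+\langle\zeta,\Lambda\zeta\rangle$.

The choice $\zeta=Lf$ gives a square-summable trajectory from every $z_0$, so
$(A,B)$ is stabilisable. If $Az=\mu z$ with $z\ne0$ and $Qz=0$, then $\Pi Az=0$.
Hence $Az=\Phi z$ and $|\mu|<1$, so $(Q,A)$ is detectable. The stabilising Riccati
solution therefore exists, and its gain generates the optimal trajectory:
\[
\Pi A_K^kz_0=(Lf)_k,\qquad k\ge1.
\]

We have $\|\hat H_j\|\le c(1+j)^{-s}$ uniformly. For $z_0=Gd$ we get
$f_k=-\hat H_k(d,0)$, and thus $\sum_{k\ge1}\|E_kd\|\le c\|d\|$. Summing over a basis
and using $E_0d=(d,0)$ gives the first bound.

For $z_0=\sum_j\Phi^jJ\phi_{-j}$ with $\sup_j\|\phi_{-j}\|\le1$, we get
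$f_k=-\sum_j\hat H_{k+j}\phi_{-j}$, so $\|f_k\|\le ck^{-\alpha/2}$. Splitting the sum
at $l=k/2$,
\[
\|(Lf)_k\|\le c\sum_{l\ge1}(1+|k-l|)^{-1-\alpha/2}\,l^{-\alpha/2}\le ck^{-\alpha/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{(a) implies (b).} The set $D_{\min}$ lies in a ball of radius $c\varepsilon$.
By Lemma~\ref{lem:uniform} so does $W$, with another uniform constant. Thus
$\theta\le c\varepsilon$. After decreasing $\delta_0$ we have $\theta<1$, and
Lemma~\ref{lem:tube} gives Assumption~\ref{ass:main}(i).

For part (ii), constants may depend on the model and on $N$. The set $\tX_f$ is an
$A_K$-invariant neighbourhood of the origin, and $A_K'PA_K-P=-Q-K'RK$. Shifting an
optimal sequence and appending the move $Kz_N$ shows that $Z_N$ is invariant, and
that $V_N^\star$ decreases at each step by at least the stage cost. Moreover
$V_N^\star(\tz)\le\tz'P\tz$ on $\tX_f$, and $V_N^\star$ is bounded on $Z_N$. So
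$V_N^\star(\tz)\le c\|\tz\|^2$ on $Z_N$.

It follows that $\sum_{k\ge1}\|\Pi\tz_k\|^2\le c\|\tz_0\|^2$. Since $\Phi$ is Schur,
\eqref{eq:nomfilter} gives $\sum_{k\ge0}\|\tz_k\|^2\le c\|\tz_0\|^2$. Applying this
at time $k$, the tails $t_k=\sum_{i\ge k}\|\tz_i\|^2$ satisfy
$t_k\le c(t_k-t_{k+1})$. They therefore decay geometrically, which proves (ii).

\emph{(b) implies (c)}, because long truncations have small $\delta$.

\emph{(c) implies (d)}, by~\eqref{eq:estimate} with $\tz_0=0$.

\emph{(d) implies (a).} Suppose that $y^*H(w_0)=0$ for some $y\ne0$ and
$|w_0|\le1$. Put $h(w)=y^*H(w)=\sum_jh_jw^j$. As $H_0$ has rank $n$, we have
$h_0\ne0$ and $w_0\ne0$.

Suppose first that $w_0\ne1$. Write $h(w)=(1-w/w_0)f(w)$. The coefficients of $f$
are $f_k=-\sum_{j>k}h_jw_0^{j-k}$, so
\[
(w_0-1)f_k=h_{k+1}w_0+\sum_{j>k+1}(h_j-h_{j-1})w_0^{j-k}.
\]
The identity $c_j^\gamma-c_{j-1}^\gamma=c_j^{\gamma+1}$ gives
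$h_j-h_{j-1}=O(j^{-2-\alpha})$. Hence $f_k=O(k^{-1-\alpha})$ is absolutely summable.
For any input, $\sigma_k=\sum_jf_j\xi_{k-j}$ satisfies $\sigma_k=\sigma_{k-1}/w_0$
for $k\ge1$. Choose $\phi_0$ with $f_0\phi_0\ne0$, and let the rest of the history
be zero. Then $|\sigma_k|\ge|\sigma_0|>0$ for all $k\ge0$.

Suppose now that $w_0=1$. Let $\gamma$ be the least $\gamma_i$ with $y^*M_i\ne0$. It
is positive because $h(1)=0$. Then $h(w)=(1-w)^\gamma f(w)$, where $f$ has
absolutely summable coefficients and $f(1)\ne0$. Choose a constant history
$\bar\phi$ with $f(1)\bar\phi\ne0$. For any input, $\sigma_k=\sum_jf_j\xi_{k-j}$
equals $f(1)\bar\phi$ for $k\le0$, and $\Delta^\gamma\sigma_k=0$ for $k\ge1$. Since
$c_0^\gamma=1$ and $\sum_jc_j^\gamma=0$, induction gives $\sigma_k=f(1)\bar\phi$ for
all $k$.

In both cases $\xi_k\to0$ would force $\sigma_k\to0$, which is impossible. The
histories can be scaled to be arbitrarily small, and are then admissible. This
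contradicts (d) and proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:region}}

Let $p(y)=\min\{t\ge0:y\in tY\}$ be the gauge of $Y$. It is sublinear, and bounded
above and below by positive multiples of the norm. All constants in this proof are
independent of the model and of $N$. For a nominal trajectory $(z_k)$ starting at
$\tx_0$, define its \emph{samples} by $\zeta_k=\Pi z_k$ for $k\ge1$ and
$\zeta_k=\phi_k$ for $k\le0$. By~\eqref{eq:nomfilter},
\begin{equation}\label{eq:samples}
z_k=\sum_{j\ge0}\Phi^jJ\zeta_{k-j},\qquad k\ge0.
\end{equation}

\emph{Part 1: An almost admissible nominal trajectory.} Let $\phi\in\V$, and take a
solution of~\eqref{eq:plant} with $\xi_k\in Y$ for all $k$. Its disturbances $d_k$
lie in $D$. Define $e_0=0$ and $e_{k+1}=A_Ke_k+Gd_k$. Then $z_k^\circ=\tx_k-e_k$ is
a nominal trajectory, with input $u_k-Ke_k$. Since $\Pi e_k\in W$ and
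$\theta\le c\varepsilon$, its samples satisfy
\[
p(\zeta_k^\circ)\le a:=1+c\varepsilon\qquad\text{for all }k\in\mathbb Z.
\]

\emph{Part 2: Switching to the regulator.} For $0\le j\le N$, let $z^j$ be the
nominal trajectory which agrees with $z^\circ$ up to time $j$ and uses the feedback
$v=Kz$ from time $j$ on. By~\eqref{eq:samples} and Lemma~\ref{lem:uniform},
\[
p(\zeta_k^j)\le a\quad(k\le j),\qquad
p(\zeta_k^j)\le a\,\vartheta_{k-j}\quad(k>j),\qquad
\text{where }\vartheta_i=c\,i^{-\alpha/2}.
\]
Each $z^j$ may violate the constraints just after its switching time. We remove
this overshoot by averaging over $j$.

\emph{Part 3: Averaging.} Since $\vartheta_i$ decreases to zero, there is $k_0$
with $\vartheta_{k_0}\le1$ and $\sum_{i=1}^{k_0}(\vartheta_i-1)<0$. Choose $q>1$ so
close to $1$ that $\sum_{i=1}^{k_0}q^{-i}(\vartheta_i-1)\le0$. Then
\begin{equation}\label{eq:negative}
\sum_{i=1}^kq^{-i}(\vartheta_i-1)\le0\qquad\text{for all }k\ge k_0.
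\end{equation}
Put $\mu_j=\mu_0q^j$ for $0\le j\le N$, with $\sum_j\mu_j=1$. In particular
$\mu_0\le q^{-N}$. The average $z=\sum_j\mu_jz^j$ is a nominal trajectory from
$\tx_0$, and it uses $v=Kz$ from time $N$ on. For $1\le k\le N+1$ its samples satisfy
\[
\frac{p(\zeta_k)}a\le1+\sum_{j=0}^{k-1}\mu_j(\vartheta_{k-j}-1)
=1+\mu_0q^k\sum_{i=1}^kq^{-i}(\vartheta_i-1)\le1+cq^{-N}.
\]
The last step uses~\eqref{eq:negative} when $k\ge k_0$, and the bound
$\mu_0q^{k_0}k_0\vartheta_1$ on the last term when $k<k_0$. For $k>N+1$ we have
$\sum_j\mu_j\vartheta_{k-j}\le\sum_j\mu_j\vartheta_{N+1-j}$, so the same estimate
holds. It also holds for $k\le0$.

\emph{Part 4: Scaling.} Suppose that $\lambda\ge0$ and
$\lambda a(1+cq^{-N})\le1-\theta$. This follows from the hypothesis of the theorem
when the constant there is large enough. Then $\lambda\zeta_k\in(1-\theta)Y$ for all
$k$. By~\eqref{eq:samples}, \eqref{eq:Xtilde} and Lemma~\ref{lem:tube},
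\[
\lambda z_k\in(1-\theta)\tX\subseteq\tX\ominus S,\qquad
\lambda v_k\in(1-\theta)U\subseteq U\ominus KS\qquad(k\ge0).
\]
As $v_k=Kz_k$ for $k\ge N$, we also have $\lambda z_N\in\tX_f$. So
problem~\eqref{eq:mpc} is feasible at $\lambda\tx_0$, which is the model state of
the history $\lambda\phi$. The remaining claims follow from
Theorems~\ref{thm:rank} and~\ref{thm:stability}. \qed

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:beta}, for $i\ge0$,
\[
H_{g+1+i}=\int_0^1\tau^i\varrho(\tau)\,d\tau,\qquad
\varrho(\tau)=-\sum_jM_j\frac{\sin\pi\gamma_j}\pi\,\tau^{g-\gamma_j}(1-\tau)^{\gamma_j}.
\]
Integer orders contribute nothing, so $\|\varrho(\tau)\|\le c(1-\tau)^\alpha$.

For $0\le l<r$ let $I_l=[1-2^{-l},1-2^{-l-1}]$. This interval has half-length
$h_l=2^{-l-2}$ and midpoint $\tau_l=1-3h_l$. On $I_l$ replace $\tau^i$ by its Taylor
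polynomial of degree $r-1$ at $\tau_l$, and discard the interval $[1-2^{-r},1]$. That
is, put $\hat H_j=H_j$ for $j\le g$, and
\[
\hat H_{g+1+i}=\sum_{l,t=0}^{r-1}\binom it\tau_l^{i-t}
\int_{I_l}(\tau-\tau_l)^t\varrho(\tau)\,d\tau.
\]

This is the kernel of a model of the stated dimension. Its state consists of
$\xi_k,\dots,\xi_{k-g+1}$ and the $r^2$ vectors
$y_k^{l,t}=\sum_{i\ge0}\binom it\tau_l^{i-t}\xi_{k-g-i}$. These obey the stable
recursions
\[
y_k^{l,0}=\tau_ly_{k-1}^{l,0}+\xi_{k-g},\qquad
y_k^{l,t}=\tau_ly_{k-1}^{l,t}+y_{k-1}^{l,t-1}\quad(t\ge1).
\]

On the complex disc $|\tau-\tau_l|\le2h_l$ we have $|\tau^i|\le e^{-ih_l}$. By
Cauchy's estimates, the Taylor remainder on $I_l$ is at most $2^{1-r}e^{-ih_l}$.
Therefore
\begin{align*}
\|\tilde H_{g+1+i}\|
&\le c\,2^{-r}\sum_{l\ge0}h_l^{1+\alpha}e^{-ih_l}
+c\,2^{-r\alpha/2}\int_0^1\tau^i(1-\tau)^{\alpha/2}d\tau\\
&\le c\,2^{-r}(1+i)^{-1-\alpha}+c\,2^{-r\alpha/2}(1+i)^{-1-\alpha/2},
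\end{align*}
where the sum over $l$ is split at $h_l=1/(1+i)$. This proves the bound on
$\delta$. Statements (i) and (ii) follow from Theorem~\ref{thm:region}, using
$\varepsilon=O(\nu^{-\alpha})$ and $\varepsilon\le c\delta$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The rank condition holds, because the last two columns of
\[
H(w)=\begin{bmatrix}(1-w)^\alpha&0&-1\\-w&1&0\end{bmatrix}
\]
are independent. Let $b_j$ and $\Psi_\nu$ be as in Section~\ref{sec:examples}, so
that $x^{(1)}_{k+1}=u_k+\sum_{j\ge1}b_jx^{(1)}_{k+1-j}$.

\emph{Part 1: Histories that cannot be told apart.} Given $s=(s_j)_{j\ge1}$ with
$|s_j|\le1$, let $\phi[s]$ be the history with $x^{(1)}_0=1$, $x^{(1)}_{-j}=s_j$ and
all other components zero. It belongs to $\V$. Indeed, the input
$u_k=-\sum_{j\ge1}b_jx^{(1)}_{k+1-j}$ has modulus at most $1$, and it gives
$x_1=(0,1)$ and $x_k=0$ for $k\ge2$.

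Suppose that a controller satisfies the constraints from all of $\lambda\V$, where
$0<\lambda\le1$. From $\lambda\phi[\pm s]$ we get $x_1^{(2)}=\lambda$, so the
constraint at time $1$ reads
\[
\Bigl|u_0+\lambda b_1\pm\lambda\sum_{j\ge1}b_{j+1}s_j\Bigr|\le1-\lambda.
\]
If the controller makes the same first move for both signs, then
\begin{equation}\label{eq:pair}
\lambda\Bigl|\sum_{j\ge1}b_{j+1}s_j\Bigr|\le1-\lambda.
\end{equation}
For window $\nu$, take $s_j=0$ for $j<\nu$ and $s_j=1$ for $j\ge\nu$. Then
$1-\lambda\ge\Psi_\nu/(1+\Psi_\nu)$, which proves (i).

\emph{Part 2: Memory dimension $\bar n$.} Put $h=\bar n^{-1/2}$, $k_0=1$ and
$k_{i+1}=\lceil e^hk_i\rceil$. Then
$k_{\bar n}\le(\bar n+1)e^{\sqrt{\bar n}}$. To each $\psi=(\psi_0,\dots,\psi_{\bar n})$
with $\max_i|\psi_i|=1$ associate the history with $x^{(1)}_{1-k_i}=\lambda\psi_i$
and all other entries zero. These $\psi$ form the boundary of a cube in
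$\R^{\bar n+1}$, and $\Sigma$ maps the histories continuously to $\R^{\bar n}$. By the
Borsuk--Ulam theorem, there is a $\psi$ such that the histories of $\psi$ and
$-\psi$ have the same value of $\Sigma$.

Fix $j\in\{0,\dots,\bar n\}$. Extend both histories by $k_j-1$ zero samples and then
by the sample $(\lambda,0,0)$. Since $\Sigma$ is recursive, its two values still
agree. The extended histories are $\lambda\phi[\pm s]$, where $s$ has the entry
$\psi_i$ at position $k_i+k_j-1$. So~\eqref{eq:pair} gives
$\lambda|\sum_ib_{k_i+k_j}\psi_i|\le1-\lambda$. Multiplying by $|\psi_j|\le1$ and
summing over $j$, we obtain
\begin{equation}\label{eq:form}
\lambda\,\Omega\le(\bar n+1)(1-\lambda),\qquad
\Omega=\sum_{i,j}b_{k_i+k_j}\psi_i\psi_j.
\end{equation}

\emph{Part 3: A lower bound for $\Omega$.} By~\eqref{eq:beta},
\[
\Omega=\frac{\sin\pi\alpha}\pi\int_0^1\Bigl(\sum_i\psi_i\tau^{k_i}\Bigr)^2
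\Bigl(\frac{1-\tau}\tau\Bigr)^\alpha\frac{d\tau}\tau.
\]
Let $\tau_*=1-1/(2k_{\bar n})$. Then $\tau_*^{k_i}\ge1/2$ for all $i$, and
$((1-\tau)/\tau)^\alpha\ge1/(2k_{\bar n})$ on $(0,\tau_*]$. Restricting the integral
to this interval and rescaling,
\[
\Omega\ge\frac{\sin\pi\alpha}{2\pi k_{\bar n}}
\int_0^1\Bigl(\sum_i\psi_i\tau_*^{k_i}\tau^{k_i}\Bigr)^2\frac{d\tau}\tau.
\]
In $L^2((0,1),d\tau/\tau)$ the monomials $\tau^{k_i}$ have Gram matrix
$(1/(k_i+k_j))_{i,j}$. By Cauchy's determinant formula, the squared distance from
$\tau^{k_i}$ to the span of the others is
\[
\frac1{2k_i}\prod_{j\ne i}\Bigl(\frac{k_i-k_j}{k_i+k_j}\Bigr)^2
\ge\frac1{2k_{\bar n}}\prod_{l\ge1}\tanh^4\frac{lh}2
\ge\frac{e^{-\pi^2/h}}{2k_{\bar n}}.
\]
Here we used $k_{i+1}/k_i\ge e^h$, and the fact that $-\log\tanh(t/2)$ is decreasing
with integral $\pi^2/4$ over $(0,\infty)$. Choosing $i$ with $|\psi_i|=1$ gives
\[
\Omega\ge\frac{\sin\pi\alpha}{16\pi k_{\bar n}^2}\,e^{-\pi^2\sqrt{\bar n}}
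\ge\frac{\sin\pi\alpha}{16\pi(\bar n+1)^2}\,e^{-(\pi^2+2)\sqrt{\bar n}}.
\]
By~\eqref{eq:form}, $1-\lambda\ge\min\{1/2,\ \Omega/(2\bar n+2)\}$. This is at least
$\exp(-c_2\sqrt{\bar n})$ for a suitable $c_2$, which proves (ii).
\end{proof}

\end{document}
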